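\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sw}{\mathsf{w}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}

\title[A short proof of Gaussian fluctuations]{A short proof of Gaussian
fluctuations for the It\^o--Schr\"odinger equation}
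\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gu and Komorowski that, under a weak
white-in-time potential, the compensated Schr\"odinger wave field converges to a
Gaussian field of Ornstein--Uhlenbeck type. The moments of the Gaussian field solve
the moment equation of the wave up to an error that vanishes by the
Riemann--Lebesgue lemma, and Gronwall's inequality completes the argument.
\end{abstract}

\maketitle

\section{Introduction}

A wave that has travelled far through a weakly random medium is a superposition of
many scattered contributions, and its incoherent part is expected to be a complex
Gaussian. A standard setting for this prediction is the It\^o--Schr\"odinger
equation, in which the potential is white in the direction of propagation. Its
solutions were studied by Dawson and Papanicolaou \cite{DP}, and a derivation from
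the wave equation can be found in \cite{GS1}.

Bal, Komorowski and Ryzhik \cite{BKR} introduced the compensated wave field, which is
the Fourier transform of the wave with the free phase removed. For potentials that
are correlated in time, they showed that its marginals become Gaussian, by expanding
the moments in diagrams. For the It\^o--Schr\"odinger equation, Gu and Komorowski
\cite{GK} proved convergence of the whole field, as a process in time and in a
rescaled frequency. They apply a martingale central limit theorem, so they must show
that two families of quadratic variations become deterministic. This is the main part
of their proof. It requires a Wiener chaos expansion of the fourth moments, a
summable bound on the resulting diagrams, and an inductive analysis of the non-ladder
pairings. Self-averaging is also the key step in the earlier work of Komorowski, Olla
and Ryzhik \cite{KOR} on a lattice wave equation, where a non-resonance condition
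leads to independent Ornstein--Uhlenbeck limits at distinct frequencies.

Another line of work starts from the closed equations satisfied by the moments, and
exploits the fast phases that appear in them after compensation. Garnier and S{\o}lna
\cite{GS2} analyzed the fourth moment in this way. Bal and Nair \cite{BN1} treated
all orders by approximating the solution operators of these equations on spaces of
finite measures; see also \cite{BN2}. These results concern wide beams, whereas the
beam in \cite{GK} is narrow. The moment equations are mentioned in \cite{GK} as a
possible alternative route, which is not pursued there.

In this paper we prove the theorem of \cite{GK}, under the same hypotheses, by a
short argument that uses the moment equation but never solves or expands it. We place
an independent copy of the proposed Gaussian limit at \emph{every} frequency, and
insert the moments of this family into the equation. The equation has one term for
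each pair of factors. The terms without a fast phase reproduce exactly It\^o's formula
for the Gaussian family. Each of the other terms is an oscillatory integral of a
function that does not depend on the small parameter, so it tends to zero by the
Riemann--Lebesgue lemma. Gronwall's inequality then gives the convergence of the
moments. The argument is the same for moments of every order. It needs no chaos
expansion, diagrams, self-averaging estimate or martingale limit theorem.

Testing an equation on its expected limit is the classical principle that consistency
and stability imply convergence \cite{LR}, and comparison with independent copies is
familiar from the propagation of chaos \cite{Sz}. The martingale equation
\eqref{e.psi}, the covariance computation of Section~\ref{s.cov} and the bounds of
Lemma~\ref{l.bounds} are essentially those of \cite{GK}, and we derive them again
below. Our contribution is the identification of the limit in
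Section~\ref{s.moments}.

Section~\ref{s.main} contains the statement of the theorem. In
Section~\ref{s.disc} we record an identity for the covariance of the limit and
comment on the method. The theorem is proved in Section~\ref{s.proof}.

\section{Main result}\label{s.main}

Let $d\ge1$, and let $B$ be a real centered Gaussian field with
\[
\E[B(t,x)B(s,y)]=(t\wedge s)R(x-y),\qquad t,s\ge0,\quad x,y\in\R^d,
\]
where $R$ is a Schwartz function. We write $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}dx$,
and $z^*$ for the complex conjugate of $z$. Integrals without limits are over $\R^d$.
The measure
\[
\nu(dp):=(2\pi)^{-d}\hat R(p)\,dp
\]
is nonnegative and even, and its mass is $R(0)$. For $\eps\in(0,1]$, let $\phi$ be
the $L^2(\R^d)$-valued mild solution of the It\^o equation
\begin{equation}\label{e.ito}
d\phi=\Big(\frac i2\Delta\phi-\frac{\eps^2}{2}R(0)\phi\Big)dt-i\eps\,\phi\,B(dt),
\qquad \phi(0)=\phi_0 .
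\end{equation}
Its Stratonovich form is $i\partial_t\phi+\frac12\Delta\phi-\eps\dot B\circ\phi=0$.
We assume that $\hat\phi_0$ is bounded, Lipschitz and square integrable. The
\emph{compensated wave field} is
\begin{equation}\label{e.comp}
X^\eps_\xi(t,\eta):=\hat\phi\Big(\frac t{\eps^2},\xi+\eps^2\eta\Big)
\exp\Big\{\frac{it}{2\eps^2}|\xi+\eps^2\eta|^2\Big\},
\qquad t\ge0,\quad \xi,\eta\in\R^d .
\end{equation}
Here we use the continuous version of $\hat\phi$, which is constructed in
Section~\ref{s.proof}.

To describe the limit, let $\sw(t,dx,\xi)$ be the finite measure-valued solution of
the kinetic equation
\begin{equation}\label{e.kin}
\begin{aligned}
&\partial_t\sw+\xi\cdot\nabla_x\sw
=\int[\sw(t,\cdot,\xi-p)-\sw(t,\cdot,\xi)]\,\nu(dp),\\
&\sw(0,dx,\xi)=|\hat\phi_0(\xi)|^2\delta_0(dx).
\end{aligned}
\end{equation}
If $P$ is a compound Poisson process with jump measure $\nu$, the Feynman--Kac
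formula gives the Fourier transform of $\sw$ in $x$ as
\[
\hat\sw(t,\eta,\xi)
=\E\Big[|\hat\phi_0(\xi+P_t)|^2e^{-i\eta\cdot\int_0^t(\xi+P_s)ds}\Big].
\]
This function is bounded, continuous, and positive definite in $\eta$. Hence so is
\begin{equation}\label{e.U}
\hat\sU(t,\eta,\xi):=e^{it\xi\cdot\eta}\int\hat\sw(t,\eta,\xi-p)\,\nu(dp).
\end{equation}
In \cite{GK} the same function is written as
$\int e^{-i\eta\cdot y}\sU(t,y+\xi t,\xi)dy$, where $\sU(t,\cdot,\xi)$ is the density
of the measure $\int\sw(t,\cdot,\xi-p)\nu(dp)$. We shall not need this density.

\begin{theorem}\label{t.main}
For each $\xi\in\R^d$, as $\eps\to0$, the field $X^\eps_\xi$ converges in law in
$C([0,\infty)\times\R^d)$, with the topology of locally uniform convergence, to
\begin{equation}\label{e.limit}
X_\xi(t,\eta)=\hat\phi_0(\xi)e^{-\frac12R(0)t}
+\int_0^te^{-\frac12R(0)(t-s)}B_\xi(ds,\eta).
\end{equation}
Here $B_\xi$ is the centered complex Gaussian field with
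\begin{equation}\label{e.Bxi}
\begin{aligned}
\E[B_\xi(t,\eta)B_\xi^*(t',\eta')]&=\int_0^{t\wedge t'}\hat\sU(s,\eta-\eta',\xi)\,ds,\\
\E[B_\xi(t,\eta)B_\xi(t',\eta')]&=0.
\end{aligned}
\end{equation}
Moreover, for finitely many distinct frequencies $\xi$ the convergence is joint and
the limits are independent.
\end{theorem}

This is the main theorem of \cite{GK}. The last assertion is stated there in a
remark.

\section{Discussion}\label{s.disc}

\subsection{The covariance structure of the limit}\label{s.cov}

From now on we take the fields $B_\xi$, $\xi\in\R^d$, to be \emph{independent}. Only
finitely many of them occur in any one expectation, so we need no measurability of
their realizations in $\xi$. We remove the damping by setting
\[
Y_\xi(t,\eta):=e^{\frac12R(0)t}X_\xi(t,\eta)
=\hat\phi_0(\xi)+\int_0^te^{\frac12R(0)s}B_\xi(ds,\eta).
\]
Any finite collection of the processes $Y_\xi(\cdot,\eta)$ is a continuous Gaussian
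martingale. Throughout the paper, brackets of complex martingales are bilinear. By
\eqref{e.Bxi} and independence,
\begin{equation}\label{e.brackets}
\begin{aligned}
\la Y_\xi(\cdot,\eta),Y^*_{\xi'}(\cdot,\eta')\ra_t
&=\mathbf 1_{\{\xi=\xi'\}}\int_0^te^{R(0)s}\,\hat\sU(s,\eta-\eta',\xi)\,ds,\\
\la Y_\xi(\cdot,\eta),Y_{\xi'}(\cdot,\eta')\ra_t&=0 .
\end{aligned}
\end{equation}
We use the kinetic equation in the following form.

\begin{lemma}\label{l.cov}
For all $t\ge0$ and $\xi,\eta,\eta'\in\R^d$,
\[
\la Y_\xi(\cdot,\eta),Y^*_\xi(\cdot,\eta')\ra_t
=\int_0^t\!\!\int e^{is(\eta-\eta')\cdot p}\,
\E\big[Y_{\xi-p}(s,\eta)Y^*_{\xi-p}(s,\eta')\big]\,\nu(dp)\,ds .
\]
\end{lemma}

\begin{proof}
Let $\zeta=\eta-\eta'$ and
$F(t,\xi)=e^{(R(0)+i\xi\cdot\zeta)t}\,\hat\sw(t,\zeta,\xi)$. By \eqref{e.kin} and
\eqref{e.U}, we have $F(0,\xi)=|\hat\phi_0(\xi)|^2$ and
\[
\partial_tF(t,\xi)=e^{R(0)t}\,\hat\sU(t,\zeta,\xi)
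=\int e^{it\zeta\cdot p}F(t,\xi-p)\,\nu(dp).
\]
The first equality and \eqref{e.brackets} show that
$F(t,\xi)=\E[Y_\xi(t,\eta)Y_\xi^*(t,\eta')]$ for every $\xi$. The second equality,
integrated in time, is then the claim.
\end{proof}

\subsection{Some remarks on the method}

\begin{remark}
Scattering couples $\xi$ to the frequencies $\xi-p$. The moments therefore satisfy a
closed equation only if every factor is allowed its own frequency. This is why we
prove the joint statement in Theorem~\ref{t.main} directly. The asymptotic
independence of distinct frequencies, which \cite{GK} extracts from the diagrams, is
never assumed for the wave. It holds by construction for the family $(Y_\xi)$, and
the comparison of moments transfers it to the wave.
\end{remark}

\begin{remark}
The moments of the wave are continuous in the frequencies, while those of $(Y_\xi)$
in general jump when two frequencies coincide, see \eqref{e.brackets}. One cannot
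expect convergence that is uniform in the frequencies. For this reason we let
$\eps\to0$ pointwise before running Gronwall's argument. As written, the proof gives
no rate of convergence.
\end{remark}

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

\subsection{Preliminaries}

The field $\eps B(t/\eps^2,x)$ has the same law as $B(t,x)$. We write its spectral
representation as $\int_0^t\!\int e^{ip\cdot x}W(ds,dp)$, where
$W^*(ds,dp)=W(ds,-dp)$. For predictable square integrable $f$ and $g$, the integrals
$I_t(f)=\int_0^t\!\int f(s,p)W(ds,dp)$ are continuous martingales, and
\begin{equation}\label{e.W}
\la I(f),I(g)\ra_t=\int_0^t\!\!\int f(s,p)g(s,-p)\,\nu(dp)\,ds .
\end{equation}
Let $\|\cdot\|_q$ be the norm of $L^q(\Omega)$, with $q\ge2$. The
Burkholder--Davis--Gundy and Minkowski inequalities give
\begin{equation}\label{e.bdg}
\|I_t(f)-I_{t'}(f)\|_q^2\le C_q\int_{t'}^t\!\int\|f(s,p)\|_q^2\,\nu(dp)\,ds,
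\qquad t'\le t.
\end{equation}
Define
\[
\psi_\eps(t,\xi):=e^{\frac12R(0)t}X^\eps_\xi(t,0),\qquad
Y^\eps_\xi(t,\eta):=e^{\frac12R(0)t}X^\eps_\xi(t,\eta)=\psi_\eps(t,\xi+\eps^2\eta).
\]
After a Fourier transform, the mild form of \eqref{e.ito} reads
\begin{equation}\label{e.psi}
\psi_\eps=\hat\phi_0+\cK_0\psi_\eps ,
\end{equation}
where, for $\eta\in\R^d$,
\[
\cK_\eta u(t,\xi):=-i\int_0^t\!\!\int e^{is\eta\cdot p}\,
e^{is(\xi\cdot p-|p|^2/2)/\eps^2}\,u(s,\xi-p)\,W(ds,dp).
\]

We first give \eqref{e.psi} a meaning at every $\xi$. Fix $T>0$ and $q\ge2$. Let
$\cB$ be the Banach space of adapted fields that are bounded and continuous as maps
from $[0,T]\times\R^d$ to $L^q(\Omega)$, with the norm
\[
\|u\|_{\cB}:=\sup_{t\le T,\ \xi\in\R^d}e^{-\lambda t}\|u(t,\xi)\|_q .
\]
Such fields have predictable versions. By \eqref{e.bdg} and dominated convergence,
$\cK_\eta$ maps $\cB$ into itself, with norm at most $(C_qR(0)/2\lambda)^{1/2}$. Also,
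$|e^{is\eta\cdot p}-e^{is\eta'\cdot p}|\le T|p||\eta-\eta'|$ and
$\int|p|^2\nu(dp)<\infty$. Thus, for $\lambda$ large and independent of $\eps$, the
operator norms satisfy
\begin{equation}\label{e.K}
\|\cK_\eta\|\le\tfrac12,\qquad \|\cK_\eta-\cK_{\eta'}\|\le C|\eta-\eta'|,
\end{equation}
with $C$ independent of $\eps$. In particular, the Picard iterates for
\eqref{e.psi}, started from $\hat\phi_0$, converge in $\cB$ for all $T$ and $q$. By
the It\^o isometry integrated in $\xi$, for large $\lambda$ the operator $\cK_0$ is
also a contraction in the norm
$\sup_{t\le T}e^{-\lambda t}\|u(t)\|_{L^2(\Omega\times\R^d)}$. Since
$\hat\phi_0\in L^2(\R^d)$, the same iterates converge to the $L^2$ solution. Their
limit in $\cB$ is therefore a version of $\psi_\eps$, and we work with this version.

\subsection{Tightness}

\begin{lemma}\label{l.bounds}
For $T>0$ and $q\ge2$ there is a constant $C$ such that
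\[
\|Y^\eps_\xi(t,\eta)\|_q\le C,\qquad
\|Y^\eps_\xi(t,\eta)-Y^\eps_\xi(t',\eta')\|_q\le C\big(|t-t'|^{1/2}+|\eta-\eta'|\big)
\]
for all $\eps\in(0,1]$, $t,t'\in[0,T]$ and $\xi,\eta,\eta'\in\R^d$.
\end{lemma}

\begin{proof}
Let $u_\eta(t,\xi)=Y^\eps_\xi(t,\eta)$ and $f_\eta(\xi)=\hat\phi_0(\xi+\eps^2\eta)$.
Equation \eqref{e.psi} at the frequency $\xi+\eps^2\eta$ says that
\begin{equation}\label{e.Y}
u_\eta=f_\eta+\cK_\eta u_\eta .
\end{equation}
By \eqref{e.K} we have $\|(1-\cK_\eta)^{-1}\|\le2$, so
$\|u_\eta\|_{\cB}\le2\sup|\hat\phi_0|$. This is the first bound. Together with
\eqref{e.bdg}, it gives the bound on the increments in $t$. Finally,
\[
u_\eta-u_{\eta'}=(1-\cK_\eta)^{-1}
\big[f_\eta-f_{\eta'}+(\cK_\eta-\cK_{\eta'})u_{\eta'}\big].
\]
The norm of the right side is at most $C|\eta-\eta'|$, by \eqref{e.K} and the
Lipschitz continuity of $\hat\phi_0$.
\end{proof}

We recall Kolmogorov's criterion \cite[Theorems 1.4.1 and 1.4.7]{Ku}. If a family of
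random fields $Z$ on a bounded box in $\R^{d+1}$ satisfies $\E|Z(a)|^q\le C$ and
$\E|Z(a)-Z(b)|^q\le C|a-b|^\beta$, with a common $C$ and with $\beta>d+1$, then the
fields have continuous versions and their laws are tight. We apply it on each box,
with $q>2(d+1)$ and $\beta=q/2$. It follows that $\psi_\eps$, and hence $\hat\phi$,
has a continuous version, and that for every $\xi$ the family
$\{Y^\eps_\xi\}_{\eps\in(0,1]}$ is tight in $C([0,\infty)\times\R^d)$.

\subsection{Convergence of finite dimensional distributions}

Fix $T>0$, $n\ge1$, points $(t_j,\eta_j)\in[0,T]\times\R^d$ and signs
$\si_j\in\{1,-1\}$, $j=1,\ldots,n$. The points may repeat, and we label them so that
$\si_1\ge\dots\ge\si_n$. Set
\[
Z^\eps_j(t,\xi):=
\begin{cases}
Y^\eps_\xi(t\wedge t_j,\eta_j)&\text{if }\si_j=1,\\
Y^\eps_\xi(t\wedge t_j,\eta_j)^*&\text{if }\si_j=-1,
\end{cases}
\]
and define $Z_j$ in the same way from $Y$. For $t\in[0,T]$ and
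$\bxi=(\xi_1,\ldots,\xi_n)\in\R^{nd}$, let
\[
m_\eps(t,\bxi):=\E\prod_{j=1}^nZ_j^\eps(t,\xi_j),\qquad
m(t,\bxi):=\E\prod_{j=1}^nZ_j(t,\xi_j).
\]
The functions $m_\eps$ are continuous, and by Lemma~\ref{l.bounds} they are bounded
uniformly in $\eps$. The function $m$ is bounded and Borel, because a Gaussian moment
is a polynomial in the means and covariances, and these are bounded and Borel by
\eqref{e.brackets}.

\begin{proposition}\label{p.moments}
For every $t\in[0,T]$ and every $\bxi\in\R^{nd}$, we have
$m_\eps(t,\bxi)\to m(t,\bxi)$ as $\eps\to0$.
\end{proposition}

The proposition implies the theorem. Indeed, with $t=T$ it says that all mixed moments
of the variables $Y^\eps_\xi(s,\eta)$ and their conjugates converge to those of the
Gaussian family $Y_\xi(s,\eta)$. A sequence of random vectors whose mixed moments
converge to those of a Gaussian vector converges to it in law
\cite[Theorems 29.4 and 30.2]{Bi}. Thus the finite dimensional distributions converge,
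jointly for any finite set of frequencies. Tightness upgrades this to convergence in
law in $C([0,\infty)\times\R^d)$, and in finite products of this space. Multiplying by
$e^{-\frac12R(0)t}$, we obtain Theorem~\ref{t.main}.

\subsection{Proof of Proposition \ref{p.moments}}\label{s.moments}

If $M_1,\ldots,M_n$ are continuous martingales with finite moments of all orders and
deterministic initial values, then It\^o's formula gives
\begin{equation}\label{e.product}
\E\prod_{j}M_j(t)=\prod_{j}M_j(0)
+\sum_{j<k}\E\int_0^t\prod_{l\ne j,k}M_l(s)\;d\la M_j,M_k\ra_s .
\end{equation}
We apply this first to the wave and then to the Gaussian family.

\subsubsection*{Step 1. The moments of the wave}
By \eqref{e.Y} and its complex conjugate, in which we change $p$ to $-p$, we have for
$s<t_j$
\[
dZ_j^\eps(s,\xi)=-i\si_j\int e^{is\eta_j\cdot p}\,
e^{is(\xi\cdot p-\si_j|p|^2/2)/\eps^2}\,Z^\eps_j(s,\xi-\si_jp)\,W(ds,dp).
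\]
Hence \eqref{e.W} and \eqref{e.product} yield the closed equation
\begin{equation}\label{e.meps}
m_\eps(t,\bxi)=m_\eps(0,\bxi)+\sum_{j<k}\cA^\eps_{jk}m_\eps(t,\bxi),
\end{equation}
where
\[
\cA^\eps_{jk}g(t,\bxi):=-\si_j\si_k\int_0^{t\wedge t_j\wedge t_k}\!\!\int
e^{is\theta_{jk}(p)/\eps^2}\,e^{is(\eta_j-\eta_k)\cdot p}\,
g\big(s,\bxi^{jk}(p)\big)\,\nu(dp)\,ds .
\]
Here $\bxi^{jk}(p)$ is obtained from $\bxi$ by replacing $\xi_j$ with $\xi_j-\si_jp$
and $\xi_k$ with $\xi_k+\si_kp$, and
\[
\theta_{jk}(p):=(\xi_j-\xi_k)\cdot p-\tfrac12(\si_j+\si_k)|p|^2 .
\]
Given $\bxi$, call a pair $j<k$ \emph{resonant} if $\xi_j=\xi_k$ and
$(\si_j,\si_k)=(1,-1)$. For such a pair $\theta_{jk}\equiv0$. For every other pair,
$\theta_{jk}$ is a nonzero polynomial, so $\theta_{jk}(p)\neq0$ for $\nu$-almost every
$p$.

\subsubsection*{Step 2. The moments of the Gaussian family}
We claim that $m$ satisfies \eqref{e.meps} with only the resonant pairs retained:
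\begin{equation}\label{e.m}
m(t,\bxi)=m(0,\bxi)+\sum_{j<k\text{ resonant}}\cA^\eps_{jk}m(t,\bxi).
\end{equation}
Apply \eqref{e.product} with $M_j=Z_j(\cdot,\xi_j)$. By \eqref{e.brackets}, the
brackets are deterministic and vanish unless the pair is resonant. By
Lemma~\ref{l.cov}, a resonant pair contributes
\[
\int_0^{t\wedge t_j\wedge t_k}\!\!\int e^{is(\eta_j-\eta_k)\cdot p}\,
\E\big[Z_j(s,\xi_j-p)Z_k(s,\xi_j-p)\big]\,
\E\Big[\prod_{l\ne j,k}Z_l(s,\xi_l)\Big]\nu(dp)\,ds .
\]
For all but finitely many $p$, the frequency $\xi_j-p$ differs from each of
$\xi_1,\ldots,\xi_n$. For such $p$, the product of the two expectations equals
$m(s,\bxi^{jk}(p))$, by independence. Since $\nu$ has no atoms, the contribution is
$\cA^\eps_{jk}m(t,\bxi)$, which proves \eqref{e.m}.

\subsubsection*{Step 3. Comparison}
Subtracting \eqref{e.m} from \eqref{e.meps}, we get
\begin{equation}\label{e.diff}
m_\eps-m=r_\eps+\sum_{j<k}\cA^\eps_{jk}(m_\eps-m),
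\end{equation}
where
\[
r_\eps(t,\bxi):=m_\eps(0,\bxi)-m(0,\bxi)
+\sum_{j<k\text{ not resonant}}\cA^\eps_{jk}m(t,\bxi).
\]
The error $r_\eps$ tends to zero at every point $(t,\bxi)$. Indeed,
$m_\eps(0,\bxi)\to m(0,\bxi)$ because $\hat\phi_0$ is continuous. For a pair that is
not resonant, and for $\nu$-almost every $p$, the Riemann--Lebesgue lemma gives
\[
\int_0^{t\wedge t_j\wedge t_k}e^{is\theta_{jk}(p)/\eps^2}
\Big[e^{is(\eta_j-\eta_k)\cdot p}\,m\big(s,\bxi^{jk}(p)\big)\Big]ds\longrightarrow0,
\]
since $\theta_{jk}(p)\ne0$ and the function in brackets is bounded and does not depend
on $\eps$. Dominated convergence in $p$ then shows that $\cA^\eps_{jk}m(t,\bxi)\to0$.

Now let $\eps\to0$ along an arbitrary sequence, and set $D:=\limsup|m_\eps-m|$. This is
a Borel function on $[0,T]\times\R^{nd}$. Choose $C$ such that $|m_\eps-m|\le C$ for
all $\eps$. By \eqref{e.diff} and Fatou's lemma applied to $C-|m_\eps-m|$,
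\[
D(t,\bxi)\le\sum_{j<k}\int_0^t\!\!\int D\big(s,\bxi^{jk}(p)\big)\,\nu(dp)\,ds
\qquad\text{for every }(t,\bxi).
\]
Starting from $D\le C$, we obtain by induction that
$D(t,\bxi)\le C\,(n^2R(0)t)^N/N!$ for every $N\ge0$. Hence $D\equiv0$. This proves
Proposition~\ref{p.moments}, and with it Theorem~\ref{t.main}. \qed

\begin{thebibliography}{99}

\bibitem{BKR}
G.~Bal, T.~Komorowski and L.~Ryzhik,
\emph{Asymptotics of the solutions of the random Schr\"odinger equation},
Arch. Ration. Mech. Anal. \textbf{200} (2011), 613--664.

\bibitem{BN1}
G.~Bal and A.~Nair,
\emph{Complex Gaussianity of long-distance random wave processes},
arXiv:2402.17107.

\bibitem{BN2}
G.~Bal and A.~Nair,
\emph{Complex Gaussianity and spatio-frequential memory effect of random wave
processes}, arXiv:2510.09402.

\bibitem{Bi}
P.~Billingsley,
\emph{Probability and Measure}, 3rd ed., Wiley, New York, 1995.

\bibitem{DP}
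D.~A.~Dawson and G.~C.~Papanicolaou,
\emph{A random wave process},
Appl. Math. Optim. \textbf{12} (1984), 97--114.

\bibitem{GS1}
J.~Garnier and K.~S{\o}lna,
\emph{Coupled paraxial wave equations in random media in the white-noise regime},
Ann. Appl. Probab. \textbf{19} (2009), 318--346.

\bibitem{GS2}
J.~Garnier and K.~S{\o}lna,
\emph{Fourth-moment analysis for wave propagation in the white-noise paraxial regime},
Arch. Ration. Mech. Anal. \textbf{220} (2016), 37--81.

\bibitem{GK}
Y.~Gu and T.~Komorowski,
\emph{Gaussian fluctuations from random Schr\"odinger equation},
Comm. Partial Differential Equations \textbf{46} (2021), 201--232; arXiv:2005.14591.

\bibitem{KOR}
T.~Komorowski, S.~Olla and L.~Ryzhik,
\emph{Asymptotics of the solutions of the stochastic lattice wave equation},
Arch. Ration. Mech. Anal. \textbf{209} (2013), 455--494; arXiv:1203.2979.

\bibitem{Ku}
H.~Kunita,
\emph{Stochastic Flows and Stochastic Differential Equations},
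Cambridge University Press, Cambridge, 1990.

\bibitem{LR}
P.~D.~Lax and R.~D.~Richtmyer,
\emph{Survey of the stability of linear finite difference equations},
Comm. Pure Appl. Math. \textbf{9} (1956), 267--293.

\bibitem{Sz}
A.-S.~Sznitman,
\emph{Topics in propagation of chaos},
\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX--1989,
Lecture Notes in Math. \textbf{1464}, Springer, Berlin, 1991, 165--251.

\end{thebibliography}

\end{document}
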